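# A Morse complex for the perverse sheaf of vanishing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a regular function on a smooth complex variety. Doan and Muñoz-Echániz attached to $F$ a Morse complex of the perturbation $\operatorname{Re}F+\varepsilon\rho$. They showed that it computes the hypercohomology of the perverse sheaf of vanishing cycles if $F$ has no bifurcations at infinity. We give a Morse complex for this hypercohomology for every $F$. Its generators are the critical points that stay bounded as $\varepsilon\to0$, and they are selected by action windows of width proportional to $\varepsilon$. We prove a real version for all o-minimal definable functions, without a compactification. We also prove a version with monodromy for arbitrary holomorphic functions and arbitrary metrics, and we prove the monodromy conjecture of Doan and Muñoz-Echániz.

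## 1. Introduction

Coefficients are in $\mathbb Z$. An *exhaustion* of a manifold is a smooth positive function with compact sublevel sets. We write $HM^*_{(a,b)}(h)$ for the Morse cohomology of $h$ in the action window $a<h<b$.

Let $F$ be a nonconstant holomorphic function on a connected complex manifold $X$. Put $Z_z=\operatorname{Crit}F\cap F^{-1}(z)$. Let $\phi_z=\phi_{F-z}\mathbb Z$ be Deligne's complex of vanishing cycles, whose stalks are the reduced cohomology of the Milnor fibres. For algebraic $F$, put
$$HP^k(X,F)=\bigoplus_z\mathbb H^k(Z_z,\phi_z).$$
Up to a shift, this is the hypercohomology of the perverse sheaf used in Donaldson–Thomas theory [BBDJS].

### 1.1. Previous results

The best previous results known to me are those of Doan and Muñoz-Echániz [DM]. They assume that $f:M\to\mathbb R$ has a compactification by a manifold with corners that satisfies a "finite action" condition. The compactification supplies an exhaustion $\rho$ with $f=O(\rho)$. They prove that the Morse homology of $f+\varepsilon\rho$ in a large fixed window $(-\lambda,\lambda)$ is $H_*(M,\{f<-\lambda\})$. This applies to $f=\operatorname{Re}F$ for any regular function $F$. They leave two questions open.

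1. They state the Morse-theoretic description of $HP^*(X,F)$ as an open problem, and solve it when $F$ has no bifurcations at infinity [DM, §1.2]. In general their group is different from $HP^*$. Example 1 below shows that $HP^*$ need not even be a subquotient of it.
2. They conjecture that a single $\lambda$ works uniformly for the functions $\operatorname{Re}(e^{-i\theta}F)$. They need this to define monodromy by Morse continuation [DM, §5.3].

Maxim, Rodriguez and Wang [MRW] express the limit of the critical points of a generic linear perturbation through the characteristic cycle of the vanishing cycles. Maxim and Tibăr [MT] study the points that escape to infinity. These results count points and do not give a differential. For an isolated critical point, Brasselet and Grulha [BG] identify the Conley index with the suspension of the Milnor fibre.

### 1.2. New results

Write $f_\varepsilon=f+\varepsilon\rho$, where $f:M\to\mathbb R$ is smooth and $\rho$ is an exhaustion. We consider two cases. Neither imposes a growth condition relating $f$ and $\rho$.

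**Definable case.** Fix an o-minimal expansion of the real field. The manifold $M$ is a finite union of open sets, each identified with a smooth definable submanifold of some $\mathbb R^n$ on which $f$ and $\rho$ are definable. This includes semialgebraic data and data built from $\exp$ and $\log$.

**Divisorial case.** Here $M=X=Y\setminus D$, where $Y$ is a smooth complete complex variety and $D=\sum D_i$ has simple normal crossings. The function $F$ is regular and nonconstant on $X$, and
$$f=f_\theta=\operatorname{Re}(e^{-i\theta}F),\qquad \rho=\prod_i|s_i|^{-\alpha_i},\qquad f_{\theta,\varepsilon}=f_\theta+\varepsilon\rho .$$
The section $s_i$ of $\mathcal O(D_i)$ defines $D_i$, the smooth Hermitian metrics are arbitrary, and the $\alpha_i>0$ are arbitrary real numbers. In [DM] the metrics are algebraic or Nash, and the $\alpha_i$ are integers at least as large as the pole orders of $F$.

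In the divisorial case, fix a modification $Y'\to Y$ that is an isomorphism over $X$, such that $Y'$ is smooth, $D'=Y'\setminus X$ has simple normal crossings, and $F$ extends to $\bar F:Y'\to\mathbb P^1$. Let $\Sigma\subset\mathbb C$ be the finite set of critical values of $\bar F$ on the strata of $(Y',D')$, including the stratum $X$. Add the point $0$ if this set is empty. Then $F$ is a locally trivial fibration over $\mathbb C\setminus\Sigma$.

**Theorem A.** *In either case there are real numbers $c_1<\dots<c_m$, including all critical values of $f$, and $R_0\ge0$, with the following property. Let $R>R_0$ and $\lambda>\max|c_i|$, and let $\varepsilon>0$ be sufficiently small.*

1. *The numbers*
$$-\lambda<c_1<c_1+R\varepsilon<c_2<\dots<c_m<c_m+R\varepsilon<\lambda$$
*are regular values of $f_\varepsilon$. There is a complete metric for which $f_\varepsilon$ satisfies the Palais–Smale condition on $\{|f_\varepsilon|\le\lambda\}$.*

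2. *For any such metric, the Morse cohomology between any two of these levels is canonically the relative cohomology of the corresponding two terms of*
$$\{f<-\lambda\}\subset\{f<c_1\}\subset\{f\le c_1\}\subset\{f<c_2\}\subset\dots\subset\{f<c_m\}\subset\{f\le c_m\}\subset M.$$
*The isomorphisms respect the exact sequences of triples.*

3. *The critical points in the windows $(c_i,c_i+R\varepsilon)$ lie in the fixed compact set $\{\rho\le R\}$. All other critical points leave every compact set as $\varepsilon\to0$.*

*In the divisorial case one can take $\{c_i\}=\operatorname{Re}(e^{-i\theta}\Sigma)$.*

The window $(-\lambda,\lambda)$ gives the isomorphism of [DM]. The thin windows answer question 1.

**Corollary B.** *In the divisorial case, with no hypothesis at infinity,*
$$HP^{k-1}(X,F)\;\cong\;\bigoplus_{i=1}^m HM^k_{(c_i,\,c_i+R\varepsilon)}(f_{\theta,\varepsilon}).$$
*The remaining windows compute the vanishing cycles supported at infinity. Put $c_{m+1}=\lambda$ and let $j:X\to\bar F^{-1}(\mathbb C)$ be the inclusion. Then*
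$$HM^k_{(c_i+R\varepsilon,\,c_{i+1})}(f_{\theta,\varepsilon})\cong\bigoplus_{\substack{z\in\Sigma\\ \operatorname{Re}(e^{-i\theta}z)=c_i}}\mathbb H^{k-1}\big(\bar F^{-1}(z),F^{-1}(z);\,\phi_{\bar F-z}Rj_*\mathbb Z\big).$$

The next theorem answers question 2, with an explicit constant.

**Theorem C.** *In the divisorial case, let $x_k$ be a critical point of $f_{\theta_k,\varepsilon_k}$, where $\theta_k\to\theta$ and $0\le\varepsilon_k\to0$. Every limit point of $f_{\theta_k,\varepsilon_k}(x_k)$ in $[-\infty,+\infty]$ belongs to*
$$\{-\infty\}\cup\operatorname{Re}(e^{-i\theta}\Sigma).$$
*Thus the conjecture of [DM, §5.3] holds for every $\lambda>\max_{z\in\Sigma}|z|$. For such $\lambda$ and all small $\varepsilon>0$, the groups $HM^*_{(-\lambda,\lambda)}(f_{\theta,\varepsilon})$ form a local system on the circle, isomorphic to the local system $H^*(X,\{f_\theta<-\lambda\})$.*

The printed conjecture does not say that the $x_k$ are critical points, but this is clear from its context. Our proof of it needs only $C^1$ Hermitian metrics, so it covers the $C^k$ Nash metrics of [DM].

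The last theorem needs neither algebraicity nor any condition on the metric.

**Theorem D.** *Let $F$ be a nonconstant holomorphic function on a connected complex manifold $X$. Fix any exhaustion $\rho$, any Riemannian metric, and $z\in\mathbb C$. Put*
$$h=h_{\theta,\varepsilon}=\varepsilon^{-1}\operatorname{Re}\big(e^{-i\theta}(F-z)\big)+\rho .$$
*There is a closed set $S_z\subset(0,\infty)$ of measure zero with the following property. Let $a<b$ be real numbers outside $S_z$. Let $U$ be a relatively compact open neighbourhood of $K=Z_z\cap\{a\le\rho\le b\}$ with $\overline U\cap\operatorname{Crit}F\subset Z_z$. For all sufficiently small $\varepsilon>0$ and all $\theta$:*

1. *The complete gradient trajectories of $h$ in $\overline U\cap h^{-1}[a,b]$ form a compact subset of $U\cap h^{-1}(a,b)$. This subset lies in any prescribed neighbourhood of $K$ once $\varepsilon$ is small.*

2. *The Morse complex of this isolated invariant set has $k$-th cohomology*
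$$\mathbb H^{k-1}\big(Z_z\cap\{\rho<b\},\,Z_z\cap\{\rho<a\};\,\phi_z\big).$$

3. *Continuation along $0\le\theta\le2\pi$ is the monodromy of $\phi_z$.*

*In the divisorial case $S_z$ is bounded. Taking $a=0$ and $b$ above $S_z$ then gives the whole group $\mathbb H^{k-1}(Z_z,\phi_z)$ with its monodromy.*

Theorem A does not cover the non-definable smooth compactifications that [DM] also allows.

The proofs rest on one observation: for small $\varepsilon$, the sublevel sets of $f+\varepsilon\rho$ behave like those of the pair $(f,\rho)$ in lexicographic order. The perturbation itself comes from [DM]. The use of the locus where $df$ and $d\rho$ are dependent goes back to Milnor and, at infinity, to Némethi and Zaharia [NZ].

## 2. Standard tools

We use sheaf cohomology, which agrees with singular cohomology on manifolds with corners. It is homotopy invariant. The cohomology of a closed subset of a paracompact space is the direct limit over its neighbourhoods. For an increasing open cover $V=\bigcup V_n$ we have $R\Gamma(V)=R\varprojlim R\Gamma(V_n)$. We also use resolution of singularities, and o-minimal cell decomposition, monotonicity and curve selection [vdDM].

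**(M1) Morse complexes** [AM]. Let $a<b$ be regular values of a smooth function $h$ on a complete Riemannian manifold. Suppose the Palais–Smale condition holds on $h^{-1}[a,b]$. After a small compactly supported Morse–Smale perturbation, the Morse complex in this window is finitely generated and computes $H^*(\{h<b\},\{h<a\})$. Subdividing the window gives the exact sequence of a triple.

**(M2) Local Morse complexes** [RV, Sa]. A compact isolated invariant set of a negative gradient flow has a finitely generated Morse complex. It counts the critical points and trajectories of a small Morse–Smale perturbation in an isolating neighbourhood. Its cohomology is the cohomological Conley index, that is, the cohomology of an index pair. This depends only on the flow near the set. In Theorem D, continuation means that of the Conley index. For a fibre bundle of index pairs over an interval, it is given by restriction from the total pair to the fibres.

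**(V) Vanishing cycles** ([KS, Exercise VIII.13], [Sch, Lemma 1.3.2]). For a complex constructible complex $\mathcal A$ and $\theta\in\mathbb R$, there is an isomorphism
$$\phi_{F-z}\mathcal A[-1]\xrightarrow{\ \sim\ }\big(R\Gamma_{\{\operatorname{Re}(e^{-i\theta}(F-z))\ge0\}}\mathcal A\big)\big|_{F^{-1}(z)} .$$
It is induced by restriction from the universal cover of $\mathbb C\setminus\{z\}$ to the half-plane $\theta+\frac\pi2<\arg(w-z)<\theta+\frac{3\pi}2$. The isomorphisms for $\theta$ and $\theta+2\pi$ therefore differ by the deck transformation, which is the monodromy.

**(T) Thom's condition** [HL, H]. If $F$ is holomorphic, then $F^{-1}(z)$ locally has a finite stratification by complex manifolds with the following property. Whenever $x_k\to x$ and $x$ lies in a stratum $\Gamma$, every limit of the spaces $\ker dF(x_k)$ contains $T_x\Gamma$.

We need only a weak form of the Łojasiewicz inequality.

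**Lemma 1.** *Let $f$ be real analytic, or smooth and definable. If $x_k\to x$ and $df(x_k)=O(\varepsilon_k)$, where $0<\varepsilon_k\to0$, then $f(x_k)-f(x)=o(\varepsilon_k)$.*

*Proof.* Analytic functions are locally definable in $\mathbb R_{\rm an}$. If the conclusion fails, $x$ lies in the closure of $\{|f-f(x)|>\eta|df|\}$ for some $\eta>0$, with the Euclidean norm in a definable chart. Curve selection gives a definable $C^1$ arc in this set tending to $x$. Near $x$ the arc has finite length, because its coordinates are monotone. Along it, $\log|f-f(x)|$ has bounded derivative with respect to arclength but tends to $-\infty$. This is impossible. ∎

## 3. Comparison with lexicographic sublevel sets

Let $N$ be a manifold with corners, $f$ a smooth function on $N$, and $\rho$ an exhaustion. The *strata* of $N$ are its open faces, including the interior. Let $T$ be the closed set of points at which $df$ and $d\rho$, restricted to the stratum, are linearly dependent. For $s\in\mathbb R$ put
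$$A_s=\{f+\varepsilon\rho<\varepsilon s\},\qquad L_s=\{f<0\}\cup\{f=0,\ \rho<s\},\qquad W_s=A_s\cap L_s .$$
Note that $W_s=A_s\cap\{f\le0\}$ is closed in $A_s$, and that $L_s$ does not depend on $\varepsilon$.

**Proposition 2.** *Suppose that there are $\eta>0$ and $0<e_0\le1$ such that:*

- *(i) $T$ does not meet $\{|\rho-s|<\eta,\ 0<|f|<\eta\}$;*
- *(ii) for $0<e<e_0$, the number $es$ is a regular value of $f+e\rho$ on every stratum;*
- *(iii) for every compact $J\subset(0,e_0)$, the function $\rho$ is bounded on $\{x\in T: f(x)+e\rho(x)=es\text{ for some }e\in J\}$.*

*Then for $0<\varepsilon<e_0$ both inclusions $A_s\supset W_s\subset L_s$ induce isomorphisms on cohomology.*

*Proof.* **Product structure.** Put $E=f/(s-\rho)$ where $\rho\ne s$, and define open sets
$$Q_\pm=\{\pm(s-\rho)>0,\ 0<E<e_0\},\qquad Q=Q_+\cup Q_- .$$
We have $dE=(df+E\,d\rho)/(s-\rho)$. By (ii), $E$ is a submersion on each stratum of $Q$. Off $T$, so is the map $(E,\rho)$.

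On $Q$ we have $0<|f|<|s-\rho|$, so (i) gives $|\rho-s|\ge\eta$ on $T\cap Q$. By (iii) there is a continuous function $\beta$ on $(0,e_0)$ with $\rho<\beta(E)$ on $T\cap Q$. Hence the closed subset
$$G=\{|\rho-s|\le\eta/2\}\cup\{\rho\ge\beta(E)\}$$
of $Q$ is disjoint from $T$. A partition of unity gives a vector field $v$ on $Q$, tangent to the strata, with $dE(v)=1$ everywhere and $d\rho(v)=0$ on $G$.

Along a trajectory of $v$, as long as $E$ stays in a compact subinterval of $(0,e_0)$, the function $\rho$ stays bounded and stays away from $s$. The trajectory then stays in a compact subset of $Q$. So the flow identifies $Q_\pm$ with a product $B_\pm\times(0,e_0)$, with second coordinate $E$. The homotopies below move only this coordinate.

**The inclusion $W_s\subset L_s$.** We have $L_s\setminus W_s=Q_-\cap\{E\le\varepsilon\}$. Choose $\varepsilon'\in(\varepsilon,e_0)$, and on $Q_-$ move $E$ linearly to $\max(E,\varepsilon')$. This homotopy is supported in
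$$Q_-\cap\{E\le\varepsilon'\}=L_s\cap\{f\ge\varepsilon'(s-\rho)\},$$
which is closed in $L_s$. It therefore extends by the identity to $L_s$. It deformation retracts both $L_s$ and $W_s$ onto the same subset, so the inclusion is a homotopy equivalence.

**The inclusion $W_s\subset A_s$.** We have $A_s\setminus W_s=Q_+\cap\{E<\varepsilon\}$. Let $\delta:(-\infty,s)\to(0,\varepsilon]$ be continuous and constant on $(-\infty,s-\eta/2]$. Then
$$A^\delta=(A_s\cap\{f<0\})\cup\{\rho<s,\ E<\delta(\rho)\}$$
is an open neighbourhood of $W_s$ in $A_s$.

The function $\delta(\rho)$ is constant along the trajectories of $v$ in $Q_+$. On $A_s\cap Q_+$, move $E$ linearly to $\min(E,\delta(\rho)/2)$. This homotopy is supported in $A_s\cap Q_+\cap\{E\ge\delta(\rho)/2\}$. That set is closed in $A_s$, because every point of $A_s$ with $f\ge0$ has $\rho<s$. So the homotopy extends by the identity, and it deformation retracts $A_s$ and $A^\delta$ onto the same subset. Thus $A^\delta\subset A_s$ is a homotopy equivalence.

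The sets $A^\delta$ are cofinal among the open neighbourhoods $O$ of $W_s$. Indeed, for $r<s$ the set $\{\rho\le r\}$ is compact and $O$ contains $\{f=0,\rho\le r\}$. Hence $E$ has a positive lower bound on $(A_s\setminus O)\cap\{\rho\le r\}$, and we can choose $\delta$ with $A^\delta\subset O$. It follows that
$$H^*(W_s)=\varinjlim H^*(A^\delta)=H^*(A_s).\qquad∎$$

**Lemma 3.** *Put $\mu=(R\Gamma_{\{f\ge0\}}\mathbb Z)|_{f^{-1}(0)}$. For open subsets $V'\subset V$ of $f^{-1}(0)$ there is a natural isomorphism*
$$H^*(\{f<0\}\cup V,\ \{f<0\}\cup V')\cong\mathbb H^*(V,V';\mu).$$
*The stalk of $\mu$ vanishes at each point where $f$ is a submersion on the stratum.*

*Proof.* Let $u:\{f<0\}\to N$ and $i:f^{-1}(0)\to\{f\le0\}$ be the inclusions. Restrict the triangle $R\Gamma_{\{f\ge0\}}\mathbb Z\to\mathbb Z\to Ru_*\mathbb Z$ to $\{f\le0\}$. This identifies $\mu$ with $i^!\mathbb Z$. Both groups are therefore the cohomology of $\{f\le0\}$ with support in the locally closed set $V\setminus V'$.

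At a point of submersion, $f$ can be taken as a coordinate along the stratum. Small neighbourhoods and their parts in $\{f<0\}$ are then contractible, so the stalk vanishes. ∎

## 4. Behaviour at infinity

The following lemma uses holomorphicity in an essential way; see Example 2. We write $a_k\asymp b_k$ if $a_k/b_k$ is bounded above and below by positive constants.

**Lemma 4.** *In the divisorial case, suppose that $\rho(x_k)\to\infty$ and that $d\rho+\operatorname{Re}(w_k\,dF)=0$ at $x_k$, with $w_k\in\mathbb C$. After passing to a subsequence, there is a real number $q\ne0$ such that*
$$\frac{w_kH(x_k)}{\rho(x_k)}\to q,\qquad \rho(x_k)\asymp|H(x_k)|^{-q},$$
*where either*

- *(a) $q>0$ and $H=F-z$ for some $z\in\Sigma$, or*
- *(b) $q<0$ and $H=F$.*

*In particular $H(x_k)\to0$ in case (a), and $H(x_k)\to\infty$ in case (b).*

*Proof.* We may assume that $x_k\to y\in D'$. Put $z=\bar F(y)$. Let $H=F-z$ if $z$ is finite, and $H=F$ if $z=\infty$. The $(1,0)$-part of the hypothesis is
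$$2\,\partial\rho+w_k\,dH=0\quad\text{at }x_k. \tag{1}$$

Take a log resolution of $D'\cup\bar F^{-1}(z)$, lift the $x_k$, and assume that the lifts converge. In suitable coordinates $\zeta$ centred at the limit,
$$H=u\prod_j\zeta_j^{n_j},\qquad \rho=e^{\psi}\prod_j|\zeta_j|^{-\beta_j},$$
where $u$ is a holomorphic unit and $\psi$ is $C^1$. The vector $\beta$ is nonzero and has nonnegative entries. The vector $n$ is nonzero. Its entries are all $\ge0$ if $z$ is finite, and all $\le0$ if $z=\infty$.

Pull back (1) and evaluate it on $\zeta_j\,\partial/\partial\zeta_j$. With $q_k=w_kH(x_k)/\rho(x_k)$, we get
$$q_k\,(n_j+o(1))=\beta_j+o(1)\qquad\text{for every }j.$$
Since $n\ne0$, the sequence $q_k$ converges to a number $q$ with $qn=\beta$. Since $\beta\ne0$, the number $q$ is real and nonzero, with the stated sign. The identity $\beta=qn$ also gives $\rho\asymp|H|^{-q}$.

It remains to show that $z\in\Sigma$ if $z$ is finite. In that case $\rho(x_k)/w_k=H(x_k)/q_k\to0$, and (1) reads
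$$dF=-2(\rho/w_k)\,\partial\log\rho .$$
Take normal crossing coordinates at $y\in Y'$. The form $\partial\log\rho$ is bounded on the coordinate fields tangent to the stratum of $y$. Hence $d\bar F(y)$ vanishes on that stratum, and $z\in\Sigma$. ∎

**Proof of the first assertion of Theorem C.** It suffices to prove the assertion after passing to subsequences. If all $\varepsilon_k=0$, the $x_k$ are critical points of $F$, and the assertion is clear. If $x_k$ converges in $X$, its limit is a critical point of $F$, and it is again clear. Otherwise apply Lemma 4 with $w_k=e^{-i\theta_k}/\varepsilon_k$. At $x_k$ we get
$$e^{-i\theta_k}H=(q+o(1))\,\varepsilon_k\rho. \tag{2}$$

In case (a), $H\to0$, so $\varepsilon_k\rho\to0$. The critical values tend to $\operatorname{Re}(e^{-i\theta}z)$.

In case (b), $\varepsilon_k\rho\asymp|F|\asymp\rho^{1/|q|}\to\infty$. Since $\varepsilon_k\to0$, this forces $q<-1$. The critical values are $(1+q+o(1))\,\varepsilon_k\rho$, and they tend to $-\infty$. ∎

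We now collect what Theorem A needs. Put
$$P_f=\{x:d\rho(x)\in\mathbb R\,df(x)\},$$
so that $T=P_f\cup\operatorname{Crit}f$. For $\varepsilon>0$, the critical points of $f_\varepsilon$ lie in $P_f$.

**Lemma 5.** *In both cases there are a finite nonempty set $C\subset\mathbb R$, containing the critical values of $f$, and $e_0>0$ such that the following hold.*

- *(P1) For each $c\in\mathbb R$, the function $\rho$ is bounded on $\overline{P_f}\cap f^{-1}(c)$.*
- *(P2) For each compact $J\subset(0,e_0)$ and each $\Lambda$, the function $\rho$ is bounded on $\{x\in T:|f(x)+e\rho(x)|\le\Lambda\text{ for some }e\in J\}$.*
- *(P3) Suppose that $x_k$ is critical for $f_{\varepsilon_k}$, that $0<\varepsilon_k\to0$, and that $\rho(x_k)\to\infty$. Along a subsequence, either $f_{\varepsilon_k}(x_k)\to-\infty$, or $f_{\varepsilon_k}(x_k)\to c\in C$ and $f(x_k)>c$.*

*In the divisorial case $C=\operatorname{Re}(e^{-i\theta}\Sigma)$, and $e_0$ and the bounds in (P2) are independent of $\theta$.*

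*Proof.* In both cases $f$ has finitely many critical values, which are bounded uniformly in $\theta$ in the divisorial case. So it is enough to check (P2) on $P_f$.

**Divisorial case.** A sequence $x_k\in P_{f_{\theta_k}}$ with $\rho(x_k)\to\infty$ satisfies the hypothesis of Lemma 4 with $w_k\in\mathbb R e^{-i\theta_k}$. Since $q$ is real, along a subsequence
$$|\operatorname{Re}(e^{-i\theta_k}H)|\sim|H|\asymp\rho^{-1/q}\quad\text{at }x_k. \tag{3}$$

If (P1) fails, we can choose $x_k\in P_f$ with $\rho(x_k)\to\infty$ and $|f(x_k)-c|\le e^{-\rho(x_k)}$. Case (b) is impossible by (3), because $f(x_k)$ is bounded. In case (a) we have $c=\operatorname{Re}(e^{-i\theta}z)$, and (3) contradicts the exponential decay.

Suppose that the uniform form of (P2) fails for every $e_0=1/k$. For each $k$ there is then a sequence in $\bigcup_\theta P_{f_\theta}$ along which $\rho\to\infty$ and $|f_\theta|/\rho$ tends to a number in $(0,1/k)$. Going far enough along it, we find $x_k\in P_{f_{\theta_k}}$ at which
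$$\rho\ge k,\qquad \rho^{1-1/k}\le|f_{\theta_k}|\le\rho/k .$$
Then $F(x_k)\to\infty$, so we are in case (b), and (3) gives $|f_{\theta_k}|\asymp\rho^{1/|q|}$. The lower bound forces $|q|\le1$ and the upper bound forces $|q|>1$. This is a contradiction.

Finally, (P3) follows from the proof just given for Theorem C. In case (a), equation (2) and $q>0$ give $f(x_k)>\operatorname{Re}(e^{-i\theta}z)$ for large $k$.

**Definable case.** The set $\Delta=(\rho,f)(P_f)\subset\mathbb R^2$ is definable and has measure zero by Sard's theorem. So for some $r_0$, its part over $(r_0,\infty)$ is a finite union of graphs of definable $C^1$ functions $\gamma$ with monotone derivative.

Decompose the part of $P_f$ over each graph into finitely many $C^1$ cells. Increase $r_0$ beyond the finitely many critical values of $\rho$ on these cells. Differentiate $f=\gamma(\rho)$ along a cell and use $d\rho\in\mathbb R\,df$. This gives
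$$df=\gamma'(\rho)\,d\rho,\qquad d\rho\neq0,\qquad\gamma'(\rho)\ne0$$
at every point of $P_f$ over the graph of $\gamma$. In particular each $\gamma$ is strictly monotone. Its graph is closed over $(r_0,\infty)$ and meets each horizontal line at most once. This proves (P1).

We have $\gamma(r)/r\to\lim\gamma'\in[-\infty,\infty]$ as $r\to\infty$. So (P2) holds if $e_0$ is smaller than the absolute values of all the nonzero limits.

Let $C$ consist of $0$, the critical values of $f$, and the finite limits of the functions $\gamma$. In (P3) we may assume that all $x_k$ lie over one graph. With $r_k=\rho(x_k)$ we have $\gamma'(r_k)=-\varepsilon_k$. Thus $\gamma'$ increases to $0$. So $\gamma$ is convex and decreases strictly to a limit $c\in[-\infty,\infty)$. The point $r_k$ minimizes $\gamma(r)+\varepsilon_kr$. Hence for each fixed $r>r_0$,
$$c<f(x_k)<f_{\varepsilon_k}(x_k)\le\gamma(r)+\varepsilon_kr .$$
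Letting $k\to\infty$ and then $r\to\infty$ gives $f_{\varepsilon_k}(x_k)\to c$. ∎

## 5. The global theorems

### Proof of Theorem A

Write $C=\{c_1<\dots<c_m\}$. By (P1), choose a bound $R_0\geq 0$ for $\rho$ on $\overline{P_f}\cap f^{-1}(C)$.

**Critical values.** Let $x_k$ be a critical point of $f_{\varepsilon_k}$ with critical value $v_k$, where $0<\varepsilon_k\to0$. By Lemma 1 and (P3), some subsequence has one of three types.

- *Bounded:* $x_k\to x\in\operatorname{Crit}f$. With $c=f(x)\in C$, we have $(v_k-c)/\varepsilon_k\to\rho(x)\in(0,R_0]$.
- *Escaping:* $\rho(x_k)\to\infty$ and $v_k\to c\in C$, with $(v_k-c)/\varepsilon_k>\rho(x_k)\to\infty$.
- *Divergent:* $\rho(x_k)\to\infty$ and $v_k\to-\infty$.

This proves part 3, and it shows that the listed levels are regular for all small $\varepsilon$. It also shows that, for fixed $R'>R$ and $\lambda'>\lambda$ and all small $\varepsilon$,
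$$f_\varepsilon\text{ has no critical values in }[c_i+R\varepsilon,\,c_i+R'\varepsilon]\text{ or in }[\lambda,\lambda']. \tag{4}$$

**The metric.** By (P2), there is $r$ such that $df_\varepsilon$ and $d\rho$ are independent on the closed set $G=\{|f_\varepsilon|\le\lambda,\ \rho\ge r\}$. Consider the conditions $|d\rho|^2\le1$ on $M$ and $|df_\varepsilon|^2=1$ on $G$. They are convex conditions on an inner product on $T^*M$, and they can be met locally. A partition of unity gives a metric satisfying both. It is complete because $\rho$ is a Lipschitz exhaustion. The Palais–Smale condition holds in the window because $\{\rho\le r\}$ is compact. This proves part 1.

**The cohomology.** Label the level $c+s\varepsilon$ by the pair $(c,s)$. The list of labels is
$$(-\lambda,0),\ (c_1,0),\ (c_1,R),\ \dots,\ (c_m,0),\ (c_m,R),\ (\lambda,0).$$
For each label, apply Proposition 2 to $N=M$, the function $f-c$, and the number $s$. We check its hypotheses.

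For $s=0$, condition (i) is vacuous when $\eta<\min\rho$. For $s=R$ and small $\eta$, a point violating (i) is not critical for $f$, so it lies in $P_f$. If such points existed for every $\eta$, they would accumulate at a point of $\overline{P_f}\cap f^{-1}(c)$ with $\rho=R>R_0$, which is impossible. Condition (ii) was proved above, after decreasing $e_0$. Condition (iii) follows from (P2).

The sets compared by the proposition are
$$A_{c,s}=\{f_\varepsilon<c+s\varepsilon\},\qquad L_{c,s}=\{f<c\}\cup\{f=c,\ \rho<s\}.$$
Both increase along the list, and so do their intersections. By Proposition 2, the five lemma and (M1), the Morse cohomology between two levels is the cohomology of the corresponding pair of sets $L_{c,s}$. The comparison maps are induced by inclusions, so they respect the exact sequences of triples.

We have $L_{c,0}=\{f<c\}$. It remains to replace $L_{c_i,R}$ by $\{f\le c_i\}$, and $\{f<\lambda\}$ by $M$.

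For $R'>R$, apply the same comparison, with a smaller $\varepsilon$, to the labels $(c_i,R)$ and $(c_i,R')$. By (4),
$$H^*(L_{c_i,R'},L_{c_i,R})=0 .$$
These sets do not depend on $\varepsilon$, and as $R'\to\infty$ they form an increasing open cover of $\{f\le c_i\}$. Hence $L_{c_i,R}\subset\{f\le c_i\}$ is a cohomology isomorphism. The same argument with $\lambda'\to\infty$ applies to $\{f<\lambda\}\subset M$. ∎

### Proof of Corollary B

Replacing $F$ by $e^{-i\theta}F$, assume that $\theta=0$. Put $c=c_i$ and $c'=c_{i+1}$. By Theorem A and Lemma 3, the thin window at $c$ has cohomology
$$H^k(\{f\le c\},\{f<c\})=\mathbb H^k\big(f^{-1}(c),R\Gamma_{\{f\ge c\}}\mathbb Z\big).$$
On $f^{-1}(c)$ this complex is supported on the finite disjoint union of the $Z_z$ with $\operatorname{Re}z=c$. On $Z_z$ it is $\phi_z[-1]$, by (V). Summing over $i$ gives the first formula.

The next window has cohomology $H^*(\{f<c'\},\{f\le c\})$. On $\bar F^{-1}(\mathbb C)$, put $\bar f=\operatorname{Re}\bar F$ and $\mathcal G=R\Gamma_{\{\bar f\ge c\}}Rj_*\mathbb Z$. By the exact sequence of the triple, this group is the cohomology of the fibre of the composite
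$$R\Gamma(\{\bar f<c'\},\mathcal G)\to R\Gamma(\{\bar f=c\},\mathcal G)\to R\Gamma(\{f=c\},\mathcal G).$$

The first arrow is an isomorphism. To see this, let $\Pi=\{c\le\operatorname{Re}w<c'\}$. By proper base change for $\bar F$, the fibre of the arrow is the cohomology of $\Pi$ with coefficients in the extension by zero of $RF_*\mathbb Z$ from the open strip. The open strip misses $\Sigma$, so the cohomology sheaves are constant there. Since $\Pi$ deformation retracts onto its boundary line, this cohomology vanishes.

On $\{\bar f=c\}$, the complex $\mathcal G$ is supported over $\Sigma$, because elsewhere $\bar F$ is a submersion on all strata. Over $z\in\Sigma$ it is $\phi_{\bar F-z}Rj_*\mathbb Z[-1]$, by (V). The fibre of the second arrow therefore gives the second formula. ∎

### End of the proof of Theorem C

Fix $\lambda>\max_\Sigma|z|$. By the first assertion, after decreasing $e_0$, the numbers $\pm\lambda$ are regular values of $f_{\theta,e}$ for all $\theta$ and all $0<e<e_0$. Property (P2) is uniform in $\theta$. Fix $\varepsilon<e_0$. Proposition 2 with $s=0$, together with the last step in the proof of Theorem A, shows that
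$$\big(\{f_{\theta,\varepsilon}<\lambda\},\{f_{\theta,\varepsilon}<-\lambda\}\big)\subset\big(X,\{f_\theta<-\lambda\}\big) \tag{5}$$
is a cohomology isomorphism for every $\theta$. The construction of a Palais–Smale metric also works for this $\varepsilon$ and every $\theta$.

By regularity and (P2), the field $\partial_\theta$ lifts to a vector field on $X\times S^1$ that is tangent to the hypersurfaces $\{f_{\theta,\varepsilon}=\pm\lambda\}$ and annihilates $\rho$ outside a compact set. This field is complete. So the pairs on the left of (5) form a fibre bundle over $S^1$.

The groups on the right form a local system because $F$ is a fibration over $\{|w|>\lambda\}$. The inclusion (5) is defined on the total spaces, so it induces an isomorphism of local systems. ∎

In the setting of [DM], the bound in Theorem C makes their continuation map around the circle well defined [DM, §5.3]. They show that such maps agree with parallel transport for the sublevel pairs [DM, §3.3]. By (5), their map is therefore the classical monodromy at infinity.

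## 6. Proof of Theorem D

Assume that $z=0$. Write $Z=Z_0$ and $f_\theta=\operatorname{Re}(e^{-i\theta}F)$. Define
$$P=\{x:d\rho+\operatorname{Re}(w\,dF)=0\text{ at }x\text{ for some }w\in\mathbb C\},\qquad S_0=\rho\big(\overline P\cap F^{-1}(0)\big).$$
The set $S_0$ is closed because $\rho$ is an exhaustion. On $P$ we have $\ker dF\subset\ker d\rho$. So by (T), each point of $\overline P\cap F^{-1}(0)$ is a critical point of $\rho$ on its stratum. By Sard's theorem, $S_0$ has measure zero. Every critical point of $h_{\theta,\varepsilon}$ lies in $P$.

**Step 1: confinement of trajectories.** Suppose that $\varepsilon_k\to0$, that $x_k\to x$ in $\overline U$, and that $dh_{\theta_k,\varepsilon_k}(x_k)$ is bounded. The Cauchy–Riemann equations give $dF(x_k)=O(\varepsilon_k)$. Applying Lemma 1 to $\operatorname{Re}F$ and $\operatorname{Im}F$, we obtain
$$x\in Z,\qquad h_{\theta_k,\varepsilon_k}(x_k)\to\rho(x). \tag{6}$$
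If the $x_k$ are critical points, this limit belongs to $S_0$. So for small $\varepsilon$ and all $\theta$, the numbers $a$ and $b$ are regular values of $h$ on $\overline U$.

Let $U'\Subset U$ be any open neighbourhood of $K$. Choose an open set $U''$ with $K\subset U''\Subset U'$. By (6),
$$m(\varepsilon):=\inf\big\{|dh_{\theta,\varepsilon}(x)|:\ \theta\in\mathbb R,\ x\in\overline U\setminus U'',\ a\le h_{\theta,\varepsilon}(x)\le b\big\}\longrightarrow\infty$$
as $\varepsilon\to0$.

A complete trajectory in $\overline U\cap h^{-1}[a,b]$ accumulates at critical points, so it meets $U''$. If it also leaves $U'$, it contains a segment in $\overline{U'}\setminus U''$ of length at least $d=\operatorname{dist}(\overline{U''},X\setminus U')>0$. Along this segment $h$ changes by at least $m(\varepsilon)d$, which exceeds $b-a$ for small $\varepsilon$.

Hence the maximal invariant subset $I$ of the compact set $\overline U\cap h^{-1}[a,b]$ lies in $U'$. It avoids the regular levels $a$ and $b$. This proves part 1. It also shows that $I$ does not depend on $U$ once $\varepsilon$ is small.

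**Step 2: an index pair.** Choose $R>b$ outside $S_0$, and put
$$N=\{\rho\le R,\ |F|\le\delta\}.$$
The critical points of $F$ in a compact set have finitely many critical values. So for small $\delta>0$ we have $N\cap\operatorname{Crit}F\subset Z$. We may also assume that $\overline P$ misses $\{|\rho-s|\le\delta,\ |F|\le\delta\}$ for $s=a,b,R$. Then $N$ is a compact manifold with corners, and
$$d\rho,\ d\operatorname{Re}F,\ d\operatorname{Im}F\ \text{ are independent on }N\cap\{F\ne0,\ |\rho-s|\le\delta\}\quad(s=a,b,R). \tag{7}$$
By Step 1 we may take $U$ to be the interior of $N$.

We claim that, for small $\varepsilon$ and all $\theta$, the function $h$ has no critical points on the boundary strata within $h^{-1}[a,b]$. In this window $f_\theta=\varepsilon(h-\rho)=O(\varepsilon)$.

- On $N\cap\{|F|=\delta,\ |f_\theta|\le\delta/2\}$, the restriction of $df_\theta$ to $\ker d|F|$ is bounded away from zero, uniformly in $\theta$. Since $\varepsilon\,dh=df_\theta+O(\varepsilon)$, the claim holds on the face $\{|F|=\delta,\ \rho<R\}$.
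- On $\{\rho=R\}$ we have $f_\theta=\varepsilon(h-R)\ne0$. So (7) and $|f_\theta|<\delta$ give the claim on this face and on the corner.

We can therefore modify $-\nabla h$ near $\partial N$, away from $\overline{U'}$ and smoothly in $\theta$, so that it is tangent to the strata and still strictly decreases $h$ at all noncritical points of the window. The argument of Step 1 shows that the maximal invariant set in the window is still $I$. Thus
$$\big(N\cap h^{-1}[a,b],\ N\cap h^{-1}(a)\big)$$
is an index pair. By (M2), the Morse cohomology of $I$ is $H^*(A_b,A_a)$, where $A_s=N\cap\{h<s\}$.

**Step 3: the cohomology.** Apply Proposition 2 to $f_\theta$ on $N$, with $s=a$ and $s=b$. Condition (i) follows from (7) for $\eta<\min(\delta,R-b)$; on the face $|F|=\delta$ we also use that $df_\theta$ and $d|F|$ are independent when $|f_\theta|<\delta$. Condition (ii) was proved in Steps 1 and 2, uniformly in $\theta$. Condition (iii) holds because $N$ is compact. Together with Lemma 3, this gives
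$$H^*(A_b,A_a)\cong H^*(L_b,L_a)\cong\mathbb H^*\big(N\cap\{f_\theta=0,\rho<b\},\,N\cap\{f_\theta=0,\rho<a\};\ \mu\big).$$
Over $\{\rho<b\}$, the complex $\mu$ is supported on $Z$. This part of $Z$ lies in the interior of $N$, so there $\mu\cong\phi_0[-1]$ by (V). For each $\theta\in\mathbb R$ we obtain an isomorphism
$$\Phi_\theta:\mathbb H^{k-1}\big(Z\cap\{\rho<b\},Z\cap\{\rho<a\};\phi_0\big)\longrightarrow H^k(A_b,A_a).$$
This proves part 2.

**Step 4: monodromy.** Apply Proposition 2 and Lemma 3 to $N\times[0,2\pi]$ and the function $(x,\theta)\mapsto f_\theta(x)$. The hypotheses hold because they hold uniformly on the slices. Over $\{\rho<b\}$, the resulting complex $\boldsymbol\mu$ is supported on $Z\times[0,2\pi]$.

The lifted half-planes in (V) vary continuously with $\theta$. They therefore define a morphism $\operatorname{pr}^{-1}\phi_0[-1]\to\boldsymbol\mu$, which induces (V) on each slice. We get a homomorphism from the source of $\Phi_\theta$ to the cohomology of the total sublevel pair. Its restriction to the slice at $\theta$ is $\Phi_\theta$.

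The index pairs form a fibre bundle over $[0,2\pi]$, because $a$ and $b$ are regular values on every stratum. By (M2), continuation from $0$ to $2\pi$ is $\Phi_{2\pi}\Phi_0^{-1}$. By (V), this corresponds under $\Phi_0$ to the monodromy. This proves part 3.

**Step 5: the divisorial case.** If $S_0$ were unbounded, there would be $x_k\in P$ with $\rho(x_k)\to\infty$ and $|F(x_k)|\le e^{-\rho(x_k)}$. Lemma 4 would then give $\rho(x_k)\asymp|F(x_k)|^{-q}$ with $q>0$, a contradiction.

Let $b<b'$ both lie above $S_0$. By (6), for small $\varepsilon$ the window $[b,b']$ has no critical points in the corresponding set $\overline U$. Part 2 gives
$$\mathbb H^*(Z\cap\{\rho<b'\},Z\cap\{\rho<b\};\phi_0)=0 .$$
Letting $b'\to\infty$, we find that restriction from $Z$ to $Z\cap\{\rho<b\}$ is an isomorphism on hypercohomology. It commutes with monodromy. ∎

## 7. Two examples

**Example 1: bounded and escaping generators can cancel.** Let
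$$X=\mathbb P^2\setminus\{x_0x_2=x_1^2\},\qquad F=\frac{x_0^2}{x_0x_2-x_1^2}.$$
The map $(x_1/x_0,F)$ identifies $\{F\ne0\}$ with $\mathbb C\times\mathbb C^*$. So $\{\operatorname{Re}F<-\lambda\}$ is contractible. The space $X$ is the space of unordered pairs of distinct points of $\mathbb P^1$, which is homotopy equivalent to $\mathbb{RP}^2$. Hence the Morse cohomology of [DM] is $\mathbb Z/2$, in degree $2$.

The critical locus is the double fibre $\{x_0=0\}\cong\mathbb C$. The Milnor fibre along it has the homotopy type of two points, so $HP^*(X,F)=\mathbb Z$, in degree $0$. This is not a subquotient of $\mathbb Z/2$. By Corollary B, the thin window $(0,R\varepsilon)$ has cohomology $\mathbb Z$, in degree $1$. In the full complex this class is cancelled by critical points that escape to infinity.

**Example 2: semialgebraicity alone does not imply Theorem C.** On $\mathbb C$, take $F=x+iy$ and the polynomial exhaustion $\rho=1+x^2+y^2+x^4y^2$. A point $p\neq0$ is critical for $f_{\theta,\varepsilon}$ when $\varepsilon=1/|\nabla\rho|$ and $e^{i\theta}=-\nabla\rho/|\nabla\rho|$ at $p$. Its critical value is
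$$\frac{\rho-p\cdot\nabla\rho}{|\nabla\rho|}=\frac{1-x^2-y^2-5x^4y^2}{|\nabla\rho|}.$$
Fix $t>0$ and let $x\to\infty$ along $y=t/x^2$. Then $|\nabla\rho|\sim2tx^2$, so $\varepsilon\to0$ and the critical value tends to $-1/(2t)$. Every negative number occurs as such a limit. Theorem A applies for each fixed $\theta$, but the uniform bound of Theorem C fails for this non-divisorial $\rho$.
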